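\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prob}[equation]{Problem}

\newcommand{\perm}[1]{\mathtt{#1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof That Six Permutation Patterns\\ Force Quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crudele, Dukes and Noel proved, by a computer-assisted flag algebra
calculation, that one linear combination of the densities of
\[\perm{123},\ \perm{321},\ \perm{2143},\ \perm{3412},\ \perm{2413},\ \perm{3142}\]
forces a sequence of permutations to be quasirandom. We give a short,
self-contained proof that can be checked by hand. Up to an additive constant,
their statistic is a positive combination of the square of Kendall's $\tau$ and
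the signed density of $4$-cycles in the inversion graph. A fourth moment
calculation writes this signed density as $1/9$ plus a sum of squares, which
vanishes only for the uniform measure.
\end{abstract}

\section{Introduction}

Counting a few small substructures is often enough to certify that a large
combinatorial object looks random. The model result is the theorem of Chung,
Graham and Wilson~\cite{CGW} that, for graphs, it suffices to count edges and
$4$-cycles. In this paper, signed counts of the same two graphs are used to
explain a theorem about permutations.

Let $S_n$ be the set of permutations of $\{1,\dots,n\}$. We write $\pi\in S_n$
as the word $\pi(1)\cdots\pi(n)$ and call $|\pi|:=n$ its \emph{order}. For
$\sigma\in S_k$ with $k\le n$, the \emph{density} $d(\sigma,\pi)$ is the
fraction of the $\binom nk$ subsequences of $\pi$ of length $k$ whose entries
are in the same relative order as those of $\sigma$; it is $0$ if $k>n$. For a
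formal linear combination $\rho=\sum_i\alpha_i\sigma_i$, put
$d(\rho,\pi):=\sum_i\alpha_i\,d(\sigma_i,\pi)$. A sequence $(\pi_n)$ with
$|\pi_n|\to\infty$ is \emph{quasirandom} if $d(\sigma,\pi_n)\to1/|\sigma|!$ for
all $\sigma$. We call $\rho$ \emph{quasirandom-forcing} if, for every such
sequence of growing order, the single condition
$d(\rho,\pi_n)\to\sum_i\alpha_i/|\sigma_i|!$ implies quasirandomness.

Answering a question of Graham (see~\cite{Cooper}), Kr\'al' and
Pikhurko~\cite{KP} showed that quasirandomness can be read off from the $24$
patterns of order four. Closely related results had appeared in
statistics~\cite{HoeffdingD,Yanagimoto}, where the problem is that of testing
independence from ranks. A quasirandom-forcing sum of eight patterns comes from
the work of Bergsma and Dassios~\cite{BD14}, and Chan, Kr\'al', Noel, Pehova,
Sharifzadeh and Volec~\cite{Chan} determined all subsets of $S_4$ whose sum is
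quasirandom-forcing. Crudele, Dukes and Noel then brought the number of patterns
down to six. We give a new proof of their main theorem.

\begin{thm}[Crudele, Dukes and Noel~{\cite{CDN}}]
\label{th:main}
The following linear combination is quasirandom-forcing:
\[\rho^*:=\perm{123}+\perm{321}+\perm{2143}+\perm{3412}
+\tfrac12\left(\perm{2413}+\perm{3142}\right).\]
\end{thm}

They also show that five patterns with non-negative coefficients never suffice.
That is a separate theorem, which we do not revisit.

The only earlier proof of Theorem~\ref{th:main} that we know of is the one
in~\cite{CDN}. It rests on a flag algebra certificate found by semidefinite
programming. A computer checks $720$ coefficients, one for each element of
$S_6$, and lemmas from~\cite{Chan} handle the case of equality. The proof below
has two steps, both involving only four random points. The first expresses the
density of $\rho^*$ through signed counts of edges and $4$-cycles in the
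inversion graph. The second writes the $4$-cycle count as a constant plus
squares, and the case of equality is visible from the formula. The only outside
facts used are textbook ones about Fourier series and weak convergence.

The closest precedent for this kind of argument is the decomposition of the
Bergsma--Dassios statistic into two integrals of squares. It goes back to
Yanagimoto~\cite{Yanagimoto} and to Drton, Han and Shi~\cite{DHS}, and was
recently extended in~\cite{BD26} using Hoeffding's
projections~\cite{HoeffdingU}. The function $\psi$ in our second step is such a
projection. The quantity $\Phi$ with which we measure non-uniformity is of a
kind familiar from the tests of Watson~\cite{Watson} and Rothman~\cite{Rothman}
on the circle and the torus. Baringhaus and Gr\"ubel~\cite{BG} have already
connected Watson's test with the null distributions of pattern statistics.
Finally, our $4$-cycle inequality is a quantitative form of an inequality that
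was proved with flag algebras in~\cite{Chan}. We do not use that result, but
obtain a new proof of it.

Section~\ref{sec:prelim} collects the standard facts that we need, and
Section~\ref{sec:proof} contains the proof. The link with~\cite{Chan} is
explained in Section~\ref{sec:concl}.

\section{Permutation Limits and Fourier Basics}
\label{sec:prelim}

We work with the limit objects of Hoppen et al.~\cite{Hoppen}; see~\cite{BFW}
for a survey. A \emph{permuton} is the law $\mu$ of a random point of $[0,1]^2$
each of whose coordinates is uniform on $[0,1]$. The \emph{uniform permuton}
$\lambda$ is Lebesgue measure. Almost surely, $k$ independent points with law
$\mu$ have distinct $x$-coordinates and distinct $y$-coordinates, and we ignore
ties from now on. Read from left to right, the ranks of the $y$-coordinates form
an element of $S_k$, the \emph{pattern} of the points. Let $d(\sigma,\mu)$ be
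the probability that this pattern is $\sigma$, and extend $d(\cdot,\mu)$
linearly. By symmetry, $d(\sigma,\lambda)=1/|\sigma|!$, and so
$d(\rho^*,\lambda)=\frac26+\frac3{24}=\frac{11}{24}$.

For $\pi\in S_n$, let $\mu_\pi$ be the permuton that spreads mass $1/n$ evenly
over each cell $(i,\pi(i))$ of the $n\times n$ grid. With probability at least
$1-\binom k2/n$, a sample of $k$ points from $\mu_\pi$ occupies $k$ different
cells, and on this event all $k$-sets of the $n$ cells are equally likely. Hence
\begin{equation}
\label{eq:step}
|d(\sigma,\pi)-d(\sigma,\mu_\pi)|\le\frac1{|\pi|}\binom{|\sigma|}2 .
\end{equation}

Put $e(t):=\exp(2\pi\sqrt{-1}\,t)$ and, for non-zero integers $a$, put
$c_a:=2/(\pi a)^2$. (Only in these two definitions does $\pi$ denote a number.)
We will use the classical, absolutely convergent Fourier series
\begin{equation}
\label{eq:series}
(1-2|t|)^2=\frac13+\sum_{a\ne0}c_a\,e(at)\qquad(-1\le t\le1).
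\end{equation}
For a permuton $\mu$ and integers $a,b$, let
$\widehat\mu(a,b):=\int e(ax+by)\,d\mu(x,y)$, and define
\[\Phi(\mu):=\sum_{a\ne0}\sum_{b\ne0}c_ac_b\,|\widehat\mu(a,b)|^2 .\]
The next lemma is a form of Weyl's equidistribution criterion.

\begin{lem}
\label{lem:weyl}
A permuton $\mu$ with $\Phi(\mu)=0$ is uniform. If $\mu_1,\mu_2,\dots$ are
permutons with $\Phi(\mu_n)\to0$, then $d(\sigma,\mu_n)\to1/|\sigma|!$ for every
permutation $\sigma$.
\end{lem}

\begin{proof}
A permuton gives no mass to the boundary of the square, so we may regard it as a
measure on the torus $(\mathbb R/\mathbb Z)^2$. If $ab=0$, then
$\widehat\mu(a,b)=\widehat\lambda(a,b)$ because the marginals are uniform. If
$ab\neq0$, then $\widehat\lambda(a,b)=0$. Thus $\Phi(\mu)=0$ gives
$\widehat\mu=\widehat\lambda$, and so $\mu=\lambda$.

In the same way, $\Phi(\mu_n)\to0$ gives $\widehat{\mu_n}\to\widehat\lambda$
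pointwise. Let $k=|\sigma|$. The Fourier coefficients of the product measure
$\mu_n^k$ then tend to those of $\lambda^k$, and so $\mu_n^k\to\lambda^k$ weakly
on $(\mathbb R/\mathbb Z)^{2k}$. The boundary of the set of $k$-tuples with
pattern $\sigma$ lies in finitely many hyperplanes and is therefore
$\lambda^k$-null. It follows that $d(\sigma,\mu_n)\to d(\sigma,\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

As in~\cite{CDN}, the theorem is deduced from the fact that $\lambda$ is the
unique minimizer of $d(\rho^*,\cdot)$. We prove this with an explicit remainder.

\begin{thm}
\label{th:analytic}
Every permuton $\mu$ satisfies
\[d(\rho^*,\mu)\ge\frac{11}{24}+\frac3{16}\,\Phi(\mu).\]
In particular, the minimum of $d(\rho^*,\cdot)$ is $11/24$, and only $\lambda$
attains it.
\end{thm}

Fix $\mu$, let $p_i=(x_i,y_i)$ for $1\le i\le4$ be independent points with law
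$\mu$, and read indices modulo $4$. Give each edge $ij$ of the complete graph on
$\{1,2,3,4\}$ the sign
\[\kappa_{ij}:=\sgn(x_i-x_j)\,\sgn(y_i-y_j).\]
The negative edges form the \emph{inversion graph} of the four points. The
signed densities of edges and $4$-cycles are
\[\tau(\mu):=\E(\kappa_{12})\qquad\text{and}\qquad
C(\mu):=\E(\kappa_{12}\kappa_{23}\kappa_{34}\kappa_{41}).\]
The first of these is Kendall's $\tau$. Theorem~\ref{th:analytic} follows at
once from the next two lemmas.

\begin{lem}
\label{lem:identity}
$d(\rho^*,\mu)=\frac7{16}+\frac38\,\tau(\mu)^2+\frac3{16}\,C(\mu)$.
\end{lem}

\begin{proof}
Let $\pi\in S_4$ be the pattern of the four points. Call a perfect matching
$\{ij,k\ell\}$ \emph{monochromatic} if $\kappa_{ij}=\kappa_{k\ell}$, and let
$m\in\{0,1,2,3\}$ be the number of monochromatic perfect matchings. We claim
that
\begin{equation}
\label{eq:pointwise}
d(\rho^*,\pi)=\frac14+\frac14\binom m2 .
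\end{equation}
Reversing the word $\pi$ changes neither side, since reversal fixes $\rho^*$ and
flips all six signs. The following table lists $S_4$ up to reversal, and so it
proves the claim.
\[
\begin{array}{llccc}
\hline
\pi&\text{inversions}&\text{monotone triples}&d(\rho^*,\pi)&m\\
\hline
\perm{1234}&\text{none}&4&1&3\\
\perm{2143}&\text{two disjoint edges}&0&1&3\\
\perm{1243},\ \perm{1324},\ \perm{2134}&\text{one edge}&2&1/2&2\\
\perm{2413}&\text{a path with three edges}&0&1/2&2\\
\perm{1342},\ \perm{1423},\ \perm{2314},\ \perm{3124}
 &\text{two adjacent edges}&1&1/4&1\\
\perm{1432},\ \perm{3214}&\text{a triangle}&1&1/4&0\\
\hline
\end{array}
\]

Any three of the four points are themselves a sample from $\mu$, so the left
side of \eqref{eq:pointwise} has expectation $d(\rho^*,\mu)$. On the right side,
$\binom m2$ counts pairs of monochromatic matchings. By symmetry, each of the
three pairs of matchings contributes equally, and thus
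\[\E\binom m2
=3\,\E\left(\frac{1+\kappa_{12}\kappa_{34}}2\cdot
\frac{1+\kappa_{23}\kappa_{41}}2\right)
=\frac34\left(1+2\tau(\mu)^2+C(\mu)\right).\]
The last step uses that the signs of disjoint edges are independent. Taking
expectations in \eqref{eq:pointwise} gives the lemma.
\end{proof}

\begin{lem}
\label{lem:cycle}
$C(\mu)\ge\frac19+\Phi(\mu)$.
\end{lem}

\begin{proof}
The idea is to replace the product of signs around the cycle by the square of
their sum, and then to centre the summands. For $s,t\in[0,1]$, let
\[\psi(s,t):=\sgn(s-t)-2(s-t).\]
When $s-t$ is not an integer, $\psi(s,t)=1-2\{s-t\}$, where $\{\cdot\}$ is the
fractional part. Therefore
\begin{equation}
\label{eq:psi}
\psi(t,s)=-\psi(s,t),\qquad\int_0^1\psi(s,t)\,dt=0,\qquad
\int_0^1\psi(s,t)^2\,dt=\frac13 .
\end{equation}
Define
\[u_i:=\psi(x_i,x_{i+1}),\qquad v_i:=\psi(y_i,y_{i+1}),\qquad
U:=\sum_{i=1}^4u_i,\qquad V:=\sum_{i=1}^4v_i .\]
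The linear terms telescope, so $U$ is the sum of the four signs
$\sgn(x_i-x_{i+1})$. These cannot all be equal. Hence either $U=0$ and their
product is $1$, or $U=\pm2$ and their product is $-1$. In both cases the product
is $1-U^2/2$. The same holds for $V$, and so
\[\kappa_{12}\kappa_{23}\kappa_{34}\kappa_{41}=(1-U^2/2)(1-V^2/2).\]

Say that $u_i$ and $v_i$ \emph{involve} the points $p_i$ and $p_{i+1}$. Both
coordinates of a point are uniform, so integrating out that point and using
\eqref{eq:psi} gives the following rule, in which factors are counted with
multiplicity.
\begin{quote}
\emph{A product of $u$'s and $v$'s has mean zero if some point is involved in
exactly one factor.}
\end{quote}
In particular, $\E(U^2)=\E(V^2)=4/3$, and hence
\begin{equation}
\label{eq:moment}
C(\mu)=\frac14\,\E(U^2V^2)-\frac13
=\frac14\sum_{i,j,k,\ell}\E(u_iu_jv_kv_\ell)-\frac13 .
\end{equation}

Each factor involves exactly one of $p_1,p_3$ and exactly one of $p_2,p_4$. If a
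point is involved in exactly three factors of $u_iu_jv_kv_\ell$, then the
opposite point is involved in exactly one. By the rule, we may therefore keep
only the terms in which every point is involved an even number of times. In such
a term, $1,2,3,4$ all occur in $(i,j,k,\ell)$ with multiplicities of the same
parity. That is, the indices are either equal in pairs or all distinct. Up to
rotating the indices and reordering the factors, these terms are listed below.
In the last column,
\[h_{ij}:=\int\psi(x_i,x)\,\psi(y_j,y)\,d\mu(x,y)\qquad(i,j\in\{2,4\}),\]
which is a function of $x_i$ and $y_j$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lcl}
\hline
\text{term}&\text{number of tuples }(i,j,k,\ell)&\text{expectation}\\
\hline
u_1^2v_1^2&4&1/9+\Phi(\mu)\\
u_1^2v_k^2\ \ (k\ne1)&12&1/9\\
(u_1v_1)(u_2v_2)&16&\E(h_{22}^2)\\
(u_1v_1)(u_3v_3)&8&\E(h_{22}h_{44})\\
(u_1v_4)(u_2v_3)&16&\E(h_{24}^2)\\
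(u_1v_4)(u_3v_2)&8&\E(h_{24}h_{42})\\
\hline
\end{array}
\]

Let us verify the last column. For the first row, we have
$u_1^2=(1-2|x_1-x_2|)^2$ and $v_1^2=(1-2|y_1-y_2|)^2$, each with mean $1/3$. So
\eqref{eq:series} and the independence of $p_1$ and $p_2$ give
\[\E(u_1^2v_1^2)-\tfrac19
=\E\left((u_1^2-\tfrac13)(v_1^2-\tfrac13)\right)
=\sum_{a\ne0}\sum_{b\ne0}c_ac_b\,
\E\bigl(e(ax_1+by_1)\,\overline{e(ax_2+by_2)}\bigr)=\Phi(\mu).\]
For the second row, integrate out a point involved in $v_k$ but not in $u_1$,
using \eqref{eq:psi}. For the other four rows, condition on $p_2$ and $p_4$. The
first bracket then depends only on $p_1$ and the second only on $p_3$, so the
two brackets are conditionally independent. By the antisymmetry of $\psi$, their
conditional means are
\[u_1v_1,\,u_2v_2\mapsto h_{22},\qquad u_3v_3\mapsto h_{44},\qquad
u_1v_4,\,u_2v_3\mapsto-h_{24},\qquad u_3v_2\mapsto-h_{42},\]
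and multiplying them gives the stated values.

Now substitute the table into \eqref{eq:moment}. Exchanging $p_2$ and $p_4$
shows that $\E(h_{22}^2)=\E(h_{44}^2)$ and $\E(h_{24}^2)=\E(h_{42}^2)$, and so
\begin{align}
C(\mu)&=\frac19+\Phi(\mu)
+\E\left(4h_{22}^2+2h_{22}h_{44}+4h_{24}^2+2h_{24}h_{42}\right)\notag\\
&=\frac19+\Phi(\mu)
+\E\left(2h_{22}^2+(h_{22}+h_{44})^2+2h_{24}^2+(h_{24}+h_{42})^2\right).
\label{eq:sos}
\end{align}
The last expectation is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
By Lemmas~\ref{lem:identity} and~\ref{lem:cycle},
\[d(\rho^*,\mu)\ge\frac7{16}+\frac3{16}\left(\frac19+\Phi(\mu)\right)
=\frac{11}{24}+\frac3{16}\,\Phi(\mu).\]
We saw that $d(\rho^*,\lambda)=11/24$, and Lemma~\ref{lem:weyl} gives
$\Phi(\mu)>0$ for every $\mu\neq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $|\pi_n|\to\infty$ and $d(\rho^*,\pi_n)\to11/24$. Then
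$d(\rho^*,\mu_{\pi_n})\to11/24$ by \eqref{eq:step}, and so
$\Phi(\mu_{\pi_n})\to0$ by Theorem~\ref{th:analytic}. Lemma~\ref{lem:weyl} and
\eqref{eq:step} now give $d(\sigma,\pi_n)\to1/|\sigma|!$ for every $\sigma$.
\end{proof}

As a check on the constants, let $\mu$ be the uniform measure on the diagonal
$x=y$. Then $d(\rho^*,\mu)=\tau(\mu)=C(\mu)=1$, in agreement with
Lemma~\ref{lem:identity}. Moreover, $\Phi(\mu)=4/45$, $h_{22}=h_{44}=1/3$,
$h_{24}=h_{42}$ and $\E(h_{24}^2)=1/45$. So \eqref{eq:sos} reads
$1=\frac19+\frac4{45}+\frac69+\frac6{45}$.

\section{Concluding Remarks}
\label{sec:concl}

The proof shows how $\rho^*$ is related to the earlier forcing sums. One of the
sums found by Chan et al.~\cite{Chan} is
\[\delta:=\perm{1234}+\perm{2341}+\perm{3412}+\perm{4123}
+\perm{4321}+\perm{3214}+\perm{2143}+\perm{1432}.\]
By the table in Lemma~\ref{lem:identity}, its terms are exactly the patterns
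with $m\in\{0,3\}$. Each of the three $4$-cycles on four vertices is the union
of two perfect matchings. So the product of the signs on a $4$-cycle, averaged
over the three cycles, is $1$ if $m\in\{0,3\}$ and $-1/3$ otherwise. It follows
that
\[C(\mu)=\frac43\,d(\delta,\mu)-\frac13\qquad\text{and}\qquad
d(\rho^*,\mu)=\frac38+\frac38\,\tau(\mu)^2+\frac14\,d(\delta,\mu).\]
By the first identity, Lemma~\ref{lem:cycle} says that
$d(\delta,\mu)\ge\frac13+\frac34\Phi(\mu)$. This recovers, without flag
algebras, the result of~\cite{Chan} that $d(\delta,\mu)\ge1/3$ with equality
only for $\mu=\lambda$.

Baringhaus and Gr\"ubel~\cite{BG} listed the $24$ values of $4\,d(\rho^*,\pi)$
for $\pi\in S_4$ and noted that adding $\rho^*$ raises the dimension of the cone
spanned by the forcing sums in~\cite{Chan}. The second identity shows that the
new direction is the square of Kendall's $\tau$.

Besides $\delta$ and the Bergsma--Dassios sum, the classification
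in~\cite{Chan} contains, up to complementation, two further sums of eight
patterns and one of twelve. We have not treated these.

\begin{prob}
Find identities in the style of \eqref{eq:sos} for the three remaining sums.
\end{prob}

\end{document}
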